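\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Asymptotic completeness with whispering gallery channels]{Asymptotic completeness with whispering gallery channels for Dirac operators with $\delta$-shell interactions on unbounded curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

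\begin{abstract}
We determine the large time behaviour of all scattering states of massive two-dimensional Dirac operators with non-critical electrostatic, Lorentz scalar, and anomalous magnetic $\delta$-shell interactions on an unbounded curve whose curvature decays like $|s|^{-\beta}$, where $\beta>1$ is arbitrary. If $\beta<\frac32$, each end of the curve carries an infinite family of geometrically induced scattering channels of whispering gallery type, for attractive and repulsive interactions alike. Our main result is that these channels, together with the free channel and the edge channel, are asymptotically complete. For $\beta\geq\frac32$, and in particular for curves with straight ends, the latter two channels are complete by themselves.
\end{abstract}

\maketitle

\section{Introduction}

An unbound particle that interacts with a thin infinite wire in the plane is expected to escape in one of two ways. Either it leaves the wire and becomes free, or it is bound in the transverse direction and travels along the wire. For electrons in graphene-like materials such a wire is modelled by the formal expression
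\begin{equation}\label{formal}
-i(\sigma\cdot\nabla)+m\sigma_3+\big(\eta+\tau\sigma_3+i\lambda(\sigma\cdot\nu)\sigma_3\big)\delta_\Gamma .
\end{equation}
Here $\Gamma$ is an unbounded curve with unit normal $\nu$, the speed of light is one, and $\eta,\tau,\lambda\in\R$ are the electrostatic, Lorentz scalar, and anomalous magnetic interaction strengths.

Scattering by $\delta$-shells with bounded support is well understood, see \cite{BEHL19,BHMP20}. The straight line was analysed in \cite{BHT23}. For curves with straight ends, Behrndt, Exner, Holzmann, and Tu\v{s}ek \cite{BEHT} proved self-adjointness, computed the essential spectrum, and found geometrically induced eigenvalues in two parameter regimes. The discrete spectrum is studied also in \cite{FHL,HLV}, and edge waves in the gap along a curved mass interface in \cite{BHQR}. These works do not address completeness. For Schr\"odinger operators, scattering by local deformations of a straight wire was treated in \cite{EK05}. For wires that rapidly approach two half-lines, the existence of wave operators at negative energies was shown in \cite{D20}, where completeness was left open.

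In this paper we classify the scattering states of \eqref{formal} at all energies when the curvature behaves like $|s|^{-\beta}$ in the arc length $s$, for every $\beta>1$. It turns out that there is a third way to escape. At grazing incidence the shell reflects almost perfectly, so its concave side supports whispering gallery modes of width $|s|^{\beta/3}$. If $\beta<\frac32$, this is less than the diffraction width $|s|^{1/2}$, and the modes follow the curve forever. This geometric effect is universal in the coupling: it needs neither an attractive interaction nor an asymptotic regime of the parameters. Our main result, Theorem~\ref{thm_complete}, says that there is no fourth way to escape.

The Airy ansatz for whispering gallery modes and the reduction to a Schr\"odinger equation on a half-line are classical in diffraction theory, see \cite{BB91} and \cite{SK}. The new channels are analogous to those by which Yafaev \cite{Y96} disproved asymptotic completeness for certain long-range three-body systems. Constructing them is the easier part of the problem. We are not aware of a published theorem, for a shell or for a hard wall, which shows that such channels account for all the missing states.

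The proof of completeness has three parts. First, Enss' method and his asymptotic observables \cite{E78,E83} show that a missing state must graze the curve. Second, we use the arc length as time and compare grazing solutions with those of a discrete Schr\"odinger equation with a decaying linear potential. Unlike the usual paraxial equation, this model has an integrable error for all $\beta>1$. Third, we prove completeness for the model. Its rescaled classical dynamics has a stable rest point on the wall and a saddle point, which corresponds to rays parallel to the asymptotic direction of the curve. A Lyapunov functional separates the two. An adiabatic invariant identifies the states at the first point with the Airy modes, and the uncertainty principle excludes states at the second. The absence of quantum states on unstable classical channels is known in other settings \cite{HS08}, and our use of propagation observables follows the general scheme of \cite{DG97}.

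Section~\ref{sec_main} contains the main results and Section~\ref{sec_prelim} some preliminary material. The channels are constructed in Section~\ref{sec_exist}, and their completeness is proved in Section~\ref{sec_complete}. The discrete model is analysed in Appendix~\ref{sec_app}.

\subsection*{Notations}
We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $\sigma\cdot x=\sigma_1x_1+\sigma_2x_2$, $p=-i\nabla$, $\la x\ra=(1+|x|^2)^{1/2}$, and $\re B=\frac12(B+B^*)$. Inner products are antilinear in the first entry, and $\one$ denotes an indicator function. Functions with a jump across a curve are differentiated away from that curve. The constant $C$ and the small exponent $\delta>0$ may change from line to line.

\section{Main results}\label{sec_main}

\subsection{Definition of the operator}

\begin{hypothesis}\label{hyp_curve}
Let $\gamma:\R\to\R^2$ be smooth and injective with $\dot\gamma=(\cos\vartheta,\sin\vartheta)$, and set $\kappa=\dot\vartheta$ and $\Gamma=\ran\gamma$. For each end $\iota\in\{+,-\}$ there are $\beta_\iota\in(1,\frac32]$ and $c_\iota\in\R$ such that, as $s\to\iota\infty$,
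\[
\kappa^{(l)}(s)=O(|s|^{-\beta_\iota-l})\quad\text{for all }l\geq0,\qquad |s|^{\beta_\iota}\kappa(s)\to c_\iota .
\]
The end is called \emph{fast} if $\beta_\iota=\frac32$. Otherwise it is called \emph{slow}, and we require $c_\iota\neq0$ and $|s|^{\beta_\iota}\kappa(s)=c_\iota+O(|s|^{-\delta})$. The directions $\omega_\pm=\pm\lim_{s\to\pm\infty}\dot\gamma(s)$ are different.
\end{hypothesis}

Straight ends, and ends with a decay exponent larger than $\frac32$, are fast ends with $c_\iota=0$.

\begin{hypothesis}\label{hyp_coupling}
We have $m\in\R\setminus\{0\}$ and $(\eta,\tau,\lambda)\neq0$. The interaction is non-critical, that is, $(\frac d4-1)^2\neq\lambda^2$ for $d=\eta^2-\tau^2-\lambda^2$.
\end{hypothesis}

Both hypotheses are assumed throughout. They include the non-critical confining interactions ($d=-4$), such as infinite mass boundary conditions. Critical interactions and the massless case are not treated here.

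Let $\nu=(\dot\gamma_2,-\dot\gamma_1)$ and let $f_\pm$ be the traces of $f$ on $\Gamma$, where $\nu$ points from the side $+$ to the side $-$. As in \cite{BEHT}, define in $L^2(\R^2;\C^2)$
\begin{equation}\label{def_H}
\begin{split}
Hf&=(\sigma\cdot p+m\sigma_3)f\quad\text{in }\R^2\setminus\Gamma,\\
\dom H&=\big\{f\in H^1(\R^2\setminus\Gamma;\C^2):\\
&\qquad -i(\sigma\cdot\nu)(f_+-f_-)=\tfrac12\big(\eta+\tau\sigma_3+i\lambda(\sigma\cdot\nu)\sigma_3\big)(f_++f_-)\big\}.
\end{split}
\end{equation}
This operator is self-adjoint, see Lemma~\ref{lem_sa}. We write $u_t=e^{-itH}u$, and $\mathcal H_c$ is the orthogonal complement of the eigenvectors of $H$.

\subsection{The scattering channels}

Let $H_0$ be the free Dirac operator, and let $H_\Sigma$ be the operator \eqref{def_H} for the line $\Sigma=\{(s,y):y=0\}$. Let $P_e$ be the joint spectral projection of $p_s$ and $H_\Sigma$ onto the edge states, which are those with $H_\Sigma^2<p_s^2+m^2$.

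For small $\delta_0>0$ the map $\Phi(s,y)=\gamma(s)-y\nu(s)$ is a diffeomorphism of $\mathcal U=\{|y|<\delta_0\la s\ra\}$ onto its image, and $|\kappa y|\leq\frac12$ in $\mathcal U$. Put
\[
(Uw)(\Phi(s,y))=(1-\kappa(s)y)^{-1/2}e^{-i\vartheta(s)\sigma_3/2}w(s,y),\qquad J=U\chi .
\]
Here $\chi$ is a smooth function of $y/(\delta_0\la s\ra)$ with values in $[0,1]$, equal to one on $[-\frac12,\frac12]$ and supported in $(-1,1)$. The free and edge wave operators are the strong limits
\begin{equation}\label{def_W}
W_0^\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad
W_e^\pm=\lim_{t\to\pm\infty}e^{itH}Je^{-itH_\Sigma}P_e .
\end{equation}

Let $-\alpha_1>-\alpha_2>\dots$ be the zeros of the Airy function, and let $\mathfrak a_j$ be $\mathrm{Ai}(\cdot-\alpha_j)$ normalized in $L^2(\R_+)$. These functions form an orthonormal basis. For $k^2=E^2-m^2$ let $\xi(k,E)$ be a unit eigenvector of $k\sigma_1+m\sigma_3$ with eigenvalue $E$, chosen smoothly.

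Consider a slow end $\iota$ and fix $s_0>0$ such that $\kappa(s)\neq0$ for $\iota s\geq s_0$. For $|E|>|m|$ choose the sign of $k=k(E)$ so that $v=k/E$ has the sign $\pm\iota$. Set
\begin{equation}\label{def_mode}
\begin{gathered}
\ell=(2k^2|\kappa(s)|)^{-1/3},\qquad \Theta_j=\frac{\alpha_j}{2k}\int_{\iota s_0}^s\ell^{-2}\,ds',\\
\psi^\pm_{\iota,j}(E;s,y)=\frac{e^{iks-i\Theta_j}}{\sqrt{2\pi|v|\ell}}\,\mathfrak a_j\Big(\frac{|y|}{\ell}\Big)\,\xi(k,E)\,\one_{\{\iota s>s_0,\ \kappa(s)y>0\}} .
\end{gathered}
\end{equation}
The whispering gallery wave operators are
\begin{equation}\label{def_Wj}
W^\pm_{\iota,j}a=\lim_{t\to\pm\infty}e^{itH}J\int e^{-iEt}a(E)\psi^\pm_{\iota,j}(E)\,dE,\qquad a\in C_c^\infty(\Lambda\setminus\mathcal T),
\end{equation}
where $\Lambda=\R\setminus[-|m|,|m|]$ and $\mathcal T$ is the finite set from Lemma~\ref{lem_line}.

\begin{thm}\label{thm_exist}
The limits \eqref{def_W} and \eqref{def_Wj} exist. They define isometries on $L^2(\R^2;\C^2)$, $\ran P_e$, and $L^2(\Lambda)$, which intertwine $H$ with $H_0$, $H_\Sigma$, and the multiplication by $E$, respectively. For each sign of the time their ranges are mutually orthogonal.
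\end{thm}

\subsection{Asymptotic completeness}

\begin{thm}\label{thm_complete}
For both signs one has
\begin{equation}\label{complete}
\mathcal H_c=\ran W_0^\pm\oplus\ran W_e^\pm\oplus\bigoplus_{\iota\ \textup{slow}}\ \bigoplus_{j=1}^\infty\ran W^\pm_{\iota,j}.
\end{equation}
\end{thm}

The following statements are immediate from the two theorems.

\begin{cor}
The scattering operator formed with all channels in \eqref{complete} is unitary, and $H$ has no singular continuous spectrum. The free and edge channels alone are complete if and only if both ends are fast.
\end{cor}

For example, let $\Gamma$ be the graph of $x_1\mapsto\la x_1\ra^q$ with $0\leq q\leq1$. For $\frac12<q<1$ both ends are slow, with $\beta_\pm=2-q$. For all other $q$ both ends are fast.

\section{Preliminaries}\label{sec_prelim}

Unless stated otherwise, $\beta=\min\{\beta_+,\beta_-\}$. The unitary $\sigma_3$ transforms $H$ into minus the operator with parameters $(-m,-\eta,-\tau,\lambda)$. The antiunitary $f\mapsto\sigma_1\bar f$ transforms it into minus the operator with parameters $(m,-\eta,\tau,-\lambda)$. Reversing the orientation of $\Gamma$ replaces $\lambda$ by $-\lambda$. These operations respect the hypotheses and the channels. Hence it suffices to treat $t\to+\infty$, the positive part of $\Lambda$, and the end $\iota=+$.

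\subsection{Parallel coordinates and self-adjointness}

In the cones $|y|\leq|s|$ the derivative $D\Phi$ converges, as $s\to\pm\infty$, to the rotation $R_\pm$ by the angle $\vartheta(\pm\infty)$. So $\Phi$ is injective far out in each cone, and narrow cones have disjoint images there since $\omega_+\neq\omega_-$. Together with the tubular neighbourhood theorem this gives the existence of $\delta_0$.

Conjugation with $e^{-i\vartheta\sigma_3/2}$ maps $\sigma_1$ and $\sigma_2$ to $\sigma\cdot\dot\gamma$ and $-\sigma\cdot\nu$. Hence $U$ matches the transmission conditions on $\Sigma$ and $\Gamma$. The chain rule gives, for $w\in\dom H_\Sigma$ supported in $\supp\chi$,
\begin{equation}\label{fermi}
HUw=U(H_\Sigma+V)w,\qquad V=\sigma_1\re(bp_s),\qquad b=\frac{\kappa y}{1-\kappa y}.
\end{equation}
In particular, pointwise in $\mathcal U$,
\begin{equation}\label{HJ}
|U^{-1}(HJ-JH_\Sigma)w|\leq C\la s\ra^{-\beta}\la y\ra\big(|w|+|\partial_sw|\big).
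\end{equation}

\begin{lem}\label{lem_sa}
The operator $H$ is self-adjoint, and its graph norm is equivalent to the norm of $H^1(\R^2\setminus\Gamma)$. For $g\in C_c^\infty(\R)$ the operator $g(H)J-Jg(H_\Sigma)$ is compact.
\end{lem}

\begin{proof}
For curves with straight ends and non-critical strengths, self-adjointness on the domain in \eqref{def_H} is part of \cite[Theorem~2.3]{BEHT}. In general, $H$ is symmetric and agrees locally with a self-adjoint operator. Away from $\Gamma$ this is $H_0$. In a disc it is the operator for a curve with straight ends, obtained by cutting off $\kappa$ far away. Far out in $\{\chi=1\}$ it is $H_\Sigma+\sigma_1\re(b'p_s)$, where $b'$ is a cutoff of $b$ with small supremum; this operator is self-adjoint by the Kato--Rellich theorem. Take a subordinate finite partition of unity $\{\zeta_l\}$ with bounded gradients. If $f\in\dom H^*$, then $\zeta_lf$ lies in the domain of the adjoint of the local operator, and hence in $\dom H$. Thus $H=H^*$.

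The equivalence of norms follows from the open mapping theorem. The coefficient in \eqref{HJ} tends to zero at infinity in $\mathcal U$, so the last claim follows from the resolvent identity and Rellich's theorem.
\end{proof}

For Lipschitz functions $\zeta$ one has $i[H,\zeta]=\sigma\cdot\nabla\zeta$. Consequently, for $g\in C_c^\infty(\R)$,
\begin{equation}\label{speed}
\|[g(H),\zeta]\|\leq C\|\nabla\zeta\|_\infty,\qquad \|\one_{|x|>R+|t|}u_t\|\leq\|\one_{|x|>R}u\| .
\end{equation}
Let $\Gamma_L$ be the $L$-neighbourhood of $\Gamma$. We fix cutoffs $\varphi_L$ that vanish near $\Gamma$, equal one outside $\Gamma_L$, and satisfy $|\nabla\varphi_L|\leq2/L$. Then $H\varphi_L-\varphi_LH_0=-i\sigma\cdot\nabla\varphi_L$.

We also use a standard inequality. If $\zeta\in C_c^\infty(\R^N)$ and $v:\R^N\to\R^N$ is smooth and bounded with bounded derivatives, then
\begin{equation}\label{xv}
\big\|\big(\zeta(x/t)-\zeta(v(p))\big)w\big\|\leq C\|(x/t-v(p))w\|+Ct^{-1}\|w\| .
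\end{equation}
To see this, write $\zeta$ as a Fourier integral, apply Duhamel's formula to $e^{iq\cdot x/t}-e^{iq\cdot v}$, and use $[x/t,e^{iq\cdot v}]=O(|q|/t)$.

\subsection{The straight line}

The operator $H_\Sigma$ is the direct integral of the operators $H_\Sigma(k)=k\sigma_1+\sigma_2p_y+m\sigma_3$. Their common domain is given by the condition that $(w(0^+),w(0^-))$ lies in the two-dimensional space
\[
\mathcal L=\big\{(w_+,w_-):i\sigma_2(w_+-w_-)=\tfrac12F(w_++w_-)\big\},\qquad F=\eta+\tau\sigma_3+\lambda\sigma_1 .
\]
We recall what we need about these operators, cf.\ \cite{BHT23}.

\begin{lem}\label{lem_line}
One has $\operatorname{dist}(0,\sigma(H_\Sigma(k)))\to\infty$ as $|k|\to\infty$. There is a finite set $\mathcal T\ni\pm m$ such that the following holds for $E\notin\mathcal T$.
\begin{itemize}
\item[(i)] $E$ is an eigenvalue of $H_\Sigma(k_*)$ for at most two values $k_*$. For $k$ near such a value, the spectrum of $H_\Sigma(k)$ near $E$ consists of one analytic eigenvalue $z(k)$ with $z'\neq0$. Its eigenprojection $\Pi(k)$ has finite rank, and $\la y\ra\Pi(k)$ is smooth in $k$.
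\item[(ii)] If $k\in\R$, $k^2=E^2-m^2$, and $\xi=\xi(k,E)$, then $\mathcal L\cap(\C\xi\times\C\xi)=\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
The essential spectrum of $H_\Sigma(k)$ is $\{z^2\geq k^2+m^2\}$, and there the equation has no square integrable solutions on a half-line. Let $q=(k^2+m^2-z^2)^{1/2}>0$. The decaying solutions are $G_z(y)\varphi$ with $\varphi\in\C^2$, where $G_z$ is the free Green function. The mean of $G_z(0^\pm)$ is $G=(k\sigma_1+m\sigma_3+z)/2q$, and the transmission condition reads $(1+FG)\varphi=0$. So $z$ is an eigenvalue if and only if
\[
(\tfrac d4-1)\,q=\eta z+\lambda k+\tau m .
\]
Squaring gives a quadratic equation in $(k,z)$. The coefficients of $k^2$ and $z^2$ are $(\frac d4-1)^2-\lambda^2$ and $-(\frac d4-1)^2-\eta^2$, and both are nonzero. Hence the set of solutions is semialgebraic, is bounded where $z$ is bounded, and meets each horizontal or vertical line at most twice. Up to finitely many points it consists of finitely many disjoint analytic graphs with $z'\neq0$. We put the energies of these points and of the endpoints of the graphs into $\mathcal T$. Now (i) follows from analytic perturbation theory and the form $e^{-q|y|}w_\pm$ of the eigenfunctions.

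We also put into $\mathcal T$ the energies of the at most two points of the hyperbola $k^2=E^2-m^2$ where $E\la\xi,F\xi\ra=\eta E+\lambda k+\tau m$ vanishes. Let $(c_+\xi,c_-\xi)\in\mathcal L$. Since $\la\xi,\sigma_2\xi\ra=0$, pairing the condition with $\xi$ gives $c_++c_-=0$. The condition itself then gives $c_+=c_-$. This proves (ii).
\end{proof}

\subsection{Dilations and local decay}

Define the vector field $Z=x+\chi\,(s\dot\gamma(s)-\gamma(s))$ and the function $\alpha=\chi s\kappa(s)$, where the terms with $\chi$ are read in the coordinates $\Phi$ and extended by zero. Then $Z-x$ and $\alpha$ are symbols of orders $2-\beta$ and $1-\beta$. Let
\[
A=\re(Z\cdot p)+\tfrac12\alpha\sigma_3 .
\]
The group $e^{irA}$ acts by composition with the flow of $Z$, multiplied by the square root of the Jacobian and by a spin rotation. On $\Gamma$ we have $Z=s\dot\gamma$, and $\alpha=s\dot\vartheta$ is the rate at which the flow turns the tangent. Therefore $e^{irA}$ preserves $\dom H$. Differentiating $e^{-irA}He^{irA}$ in $r$ shows that all iterated commutators of $H$ with $A$ are the formal ones. They are first order operators with bounded coefficients, and
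\begin{equation}\label{commutator}
i[H,A]=\sigma\cdot p+\mathcal R=H-m\sigma_3+\mathcal R,
\end{equation}
where the coefficients of $\mathcal R$ vanish at infinity.

\begin{lem}\label{lem_decay}
Assume that $E_0>|m|$ is not an eigenvalue of $H$. Then there are an open interval $I\ni E_0$ and a constant $C_0$ with the following property. If $g\in C_c^\infty(I)$, $u''\in C_c^\infty(\R^2;\C^2)$, and $u'=g(H)u''$, then
\[
\|\la x/S\ra^{-1}u'_t\|\leq C_0\la t/S\ra^{-1}\|u'\|+C(g,u'')\la t\ra^{-1},\qquad S\geq1,\ t\geq0 .
\]
\end{lem}

\begin{proof}
The operator $\one_I(H)\mathcal R\one_I(H)$ is compact. For small $I$, \eqref{commutator} therefore gives $\one_I(H)i[H,A]\one_I(H)\geq\theta\one_I(H)$ with $\theta>0$. Also, all iterated commutators of $A$ with $f(H)$, $f\in C_c^\infty(\R)$, are bounded. Under these two assumptions \cite[Theorem~1.1]{HSS99} states that
\[
\|\one_{A<r+\theta t/2}\,e^{-itH}g(H)\one_{A>r}\|\leq C_Nt^{-N}
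\]
for all $N$, uniformly in $r\in\R$. With $r=-\theta t/4$ and $u''\in\dom A$ we get $\|\one_{A<\theta t/4}u'_t\|\leq C/t$. It remains to note that $\la A/S\ra\tilde g(H)\la x/S\ra^{-1}$ is bounded uniformly in $S$, where $\tilde g\in C_c^\infty(\R)$ equals one on $I$. This follows from Lemma~\ref{lem_sa} and \eqref{speed}.
\end{proof}

\section{Proof of Theorem~\ref{thm_exist}}\label{sec_exist}

The intertwining relations follow from the existence of the limits by a shift of the time.

\subsection{The free channel}

Let $g\in C_c^\infty((|m|,\infty))$ and $v(p)=p/\sqrt{p^2+m^2}$. Let $B$ be a closed disc disjoint from the closed rays in the directions $\omega_\pm$, and let $\zeta$ be smooth with support in the interior of $B$. By non-stationary phase, the kernel of $e^{-itH_0}\zeta(v)g(H_0)$ is $O((t+|x-x'|)^{-N})$ for $x-x'\notin tB$. Moreover, $TB+tB=(T+t)B$ has distance at least $c(T+t)$ from $\Gamma$ when $T+t$ is large.

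Cook's method with the cutoff $\varphi_1$ now shows that $W_0^+$ exists on the vectors $\zeta(v)g(H_0)f$ with $f\in C_c^\infty$. These are total among the states of positive energy. For large $T$ and $t\geq0$ we also obtain $\|\one_{\Gamma_1}e^{-itH_0}\zeta(v)g(H_0)\zeta(x/T)\|\leq C(T+t)^{-2}$, and hence
\begin{equation}\label{free_enss}
\|(W_0^+-1)\zeta(v)g(H_0)\zeta(x/T)\|\to0,\qquad T\to\infty .
\end{equation}

\subsection{The edge channel}

In the situation of Lemma~\ref{lem_line}~(i) let $\Pi_\psi=\psi(p_s)\Pi(p_s)$, where $\psi$ is real, smooth, and supported near $k_*$. Let $Q^\pm$ be the indicator of $\{\pm z'(k_*)s>0\}$. Non-stationary phase in $k$ gives
\[
\|\la s\ra^{-\beta}\la y\ra p_s^{\,l}e^{-itH_\Sigma}\Pi_\psi Q^\pm\|\leq C\la t\ra^{-\beta},\qquad \pm t\geq0,\quad l=0,1,
\]
and the same holds for translates of $Q^\pm$. These operators are compact. By \eqref{HJ} and Cook's method, $W_e^\pm$ exists and
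\begin{equation}\label{edge_enss}
(W_e^\pm-J)\Pi_\psi Q^\pm\quad\text{is compact.}
\end{equation}
Since $1-\chi\leq C\la y\ra/\la s\ra$, the operators $(1-\chi)e^{-itH_\Sigma}\Pi_\psi$ tend strongly to zero, so $W_e^\pm$ is isometric on $\ran P_e$. Up to an arbitrarily small error an edge state stays in a set $\Gamma_L$, while a free state leaves every such set. Thus the two ranges are orthogonal.

\subsection{The whispering gallery channels}

Let the end $+$ be slow. In this subsection $\beta=\beta_+$, so $\ell\asymp s^{\beta/3}$ and $s^{-1}\leq C\ell^{-2}$. We assume $\kappa>0$ on this end; for $\kappa<0$ the sides $\pm y>0$ change roles.

\textit{Step 1: an approximate eigenfunction.} Norms in this step are taken in $L^2(\R_y)$, locally uniformly in $E\in\Lambda\setminus\mathcal T$. Let
\begin{equation}\label{f0}
f_0=\ell^{-1/2}\mathfrak a_j(y/\ell)\exp\Big(\frac{ik\dot\ell}{2\ell}y^2-i\Theta_j\Big)\one_{y>0}.
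\end{equation}
The Airy equation gives, for $y\neq0$,
\begin{equation}\label{paraxial}
\Big(\frac{p_y^2}{2k}+k\kappa y-i\partial_s\Big)f_0=\frac{k\ddot\ell}{2\ell}\,y^2f_0=O(s^{2\beta/3-2}).
\end{equation}
This error is integrable because $\beta<\frac32$. Let $f_1=c_\pm\ell^{-3/2}e^{-i\Theta_j}\zeta(y/\ell)$ for $\pm y>0$, where $\zeta\in C_c^\infty(\R)$ equals one near $0$. Write $\sigma_1\xi=v\xi+\tilde v\sigma_2\xi$ and $M=p_s+k\kappa y$, and put
\[
f=f_0+f_1,\qquad f_2=\frac{p_yf+\tilde vMf_0}{2E},\qquad
\tilde\psi=\frac{e^{iks}}{\sqrt{2\pi v}}\,(f\xi+f_2\sigma_2\xi).
\]
Up to a common factor, the traces of $\tilde\psi$ are $c_+\xi-\frac{i}{2E}\mathfrak a_j'(0)\sigma_2\xi$ and $c_-\xi$. By Lemma~\ref{lem_line}~(ii), $\mathcal L$ is complementary to $\C\xi\times\C\xi$. So there are unique smooth $c_\pm(E)$ for which $\tilde\psi$ satisfies the transmission condition.

The functions $f_1$ and $f_2$ are $O(\ell^{-1})$. On all our functions $p_y$ produces a factor $O(\ell^{-1})$, while $p_s$ and $b$ produce $O(\ell^{-2})$. Since $\sigma_2\xi$ is an eigenvector of $k\sigma_1+m\sigma_3$ with eigenvalue $-E$, we find
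\[
\sqrt{2\pi v}\,e^{-iks}(H_\Sigma+V-E)\tilde\psi
=(p_yf_2+vMf_0)\xi+(p_yf-2Ef_2+\tilde vMf_0)\sigma_2\xi+O(\ell^{-3}).
\]
The second bracket vanishes, and the first is $v$ times \eqref{paraxial} up to $O(\ell^{-3})$. We cut $\tilde\psi$ off smoothly near $s_0$. Then
\begin{equation}\label{residual}
(H_\Sigma+V-E)\chi\tilde\psi=O(s^{-1-\delta}),\qquad \chi\tilde\psi-\psi^+_{+,j}=O(s^{-\delta}).
\end{equation}
The same bounds hold for all $E$-derivatives after removal of the factor $e^{iks-i\Theta_j}$.

\textit{Step 2: wave packets.} Consider $\int e^{i(ks-\Theta_j-Et)}a(E)r(E;s,y)\,dE$, where $r$ and its $E$-derivatives are $O(s^{-\mu})$ in $L^2(\R_y)$. We have $k'=1/v$, $k''\neq0$, and $\partial_E^l\Theta_j=o(s)$. Hence the integral is $O((s+|t|)^{-\infty})$ unless $s/t$ lies in a neighbourhood of $v(\supp a)$. There it is $O(t^{-1/2-\mu})$ by van der Corput's lemma. So its norm in $L^2(\R^2)$ is $O(t^{-\mu})$. By \eqref{fermi}, \eqref{residual}, and Cook's method, the limit \eqref{def_Wj} exists.

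Let $\Psi_j(t)$ be the integral in \eqref{def_Wj}. The same estimate shows that $\Psi_j(t)$ concentrates in $L<|y|<t^{1/2}$, $s\asymp t$, for every $L$. This gives the orthogonality to the edge channel, the free channel, and the channels of the other end.

\textit{Step 3: a flux formula.} Fix $\varpi\in C_c^\infty((1,2))$ with $\varpi\geq0$ and $\int\varpi=1$. For every $u\in L^2$ and $L>2/\min v(\supp a)$ we claim that
\begin{equation}\label{flux_formula}
\la u,W^+_{+,j}a\ra=\lim_{S\to\infty}\frac1S\int_0^{LS}\la J^*u_t,\varpi(s/S)\sigma_1\Psi_j(t)\ra\,dt .
\end{equation}
Indeed, let $\tilde\Psi(t)$ be the wave packet built from $\tilde\psi$, and let $\varpi_1$ be the primitive of $\varpi$ that vanishes at $0$. As $S\to\infty$, the quantity $\la u_t,J\varpi_1(s/S)\tilde\Psi(t)\ra$ tends to zero for $t=0$ and to $\la u,W^+_{+,j}a\ra$ for $t=LS$. Its derivative is $S^{-1}\la J^*u_t,\varpi(s/S)(1+b)\sigma_1\tilde\Psi(t)\ra$ plus a residual whose time integral tends to zero. This gives \eqref{flux_formula}.

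For $u=W^+_{+,j'}a'$, formula \eqref{flux_formula}, Plancherel's theorem in $t$, and $\la\xi,\sigma_1\xi\ra=v$ yield $\la W^+_{+,j'}a',W^+_{+,j}a\ra=\delta_{jj'}\la a',a\ra$. This finishes the proof of Theorem~\ref{thm_exist}.

\section{Proof of Theorem~\ref{thm_complete}}\label{sec_complete}

Let $\mathcal N$ be the orthogonal complement in $\mathcal H_c$ of the right hand side of \eqref{complete} for the sign $+$. It reduces $H$, and we have to show that $\mathcal N=\{0\}$.

We call a bounded function $a(t)$ \emph{negligible}, and write $a(t)\approx0$, if $T^{-1}\int_1^T\|a(t)\|dt\to0$. By the RAGE theorem, $Ku_t\approx0$ for compact $K$ and $u\in\mathcal H_c$.

\subsection{Missing states graze the curve}

\begin{lem}\label{lem_away}
Let $u\in\mathcal N$, $L>0$, and $g\in C_c^\infty(\R)$. Then $\one_{\Gamma_L}u_t\approx0$ and $g(H)u_t\approx g(H_0)u_t$. In particular, the spectral measure of $u$ vanishes on $[-|m|,|m|]$.
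\end{lem}

\begin{proof}
Taking adjoints in \eqref{edge_enss} gives $Q^\pm\Pi_\psi J^*u_t\approx Q^\pm\Pi_\psi e^{-itH_\Sigma}(W_e^\pm)^*u$. For the upper sign the right hand side is zero. For the lower sign it tends to zero as $t\to+\infty$. Hence $\Pi_\psi J^*u_t\approx0$.

Let $B=\one_{|y|<L}$, $\eps>0$, and $E\notin\mathcal T$. Let $\psi$ be a sum of cutoffs as above that equals one near the points $k_*$ belonging to $E$. Let smooth functions $g_l$ decrease to $\one_{\{E\}}$, each equal to one near $E$, with supports shrinking to $E$. The operators $Bg_l(H_\Sigma(k))$ are compact, norm continuous in $k$, and zero for large $|k|$. On $\supp(1-\psi)$ their norms decrease to zero. By Dini's theorem, $\|Bg_l(H_\Sigma)(1-\psi(p_s))\|\leq\eps$ for large $l$. For such $l$ we may also assume that $g_l(H_\Sigma)\psi(p_s)=g_l(H_\Sigma)\Pi_\psi$. If $u\in\mathcal N$ and $g_l(H)u=u$, then $J^*u_t\approx g_l(H_\Sigma)J^*u_t$ by Lemma~\ref{lem_sa}. So $\|BJ^*u_t\|\leq\eps\|u\|$ up to a negligible term.

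Every weak limit point $\bar B$ of $T^{-1}\int_0^Te^{itH}JBJ^*e^{-itH}dt$ commutes with $H$. Splitting $\R\setminus\mathcal T$ into countably many small sets, we get $\la u,\bar Bu\ra\leq\eps^2\|u\|^2$ for all $u\in\mathcal N$. Thus $BJ^*u_t\approx0$. The remaining bounded part of $\Gamma_L$ is covered by the RAGE theorem.

Finally, $g(H)\varphi_L-\varphi_Lg(H_0)$ and $[g(H_0),\varphi_L]$ are $O(1/L)$, and $\varphi_Lu_t\approx u_t$. Letting $L\to\infty$ gives the second claim.
\end{proof}

\begin{prop}\label{prop_grazing}
Let $E_0>|m|$, $k_0=\sqrt{E_0^2-m^2}$, and $v_0=k_0/E_0$. Let $\Xi_\pm$ be the orthogonal projection in $\C^2$ onto $\xi(\pm k_0,E_0)$. There is $C_0$ such that the following holds for small $\eps_0$. If $u\in\mathcal N$ is a unit vector with spectral support in $[E_0-\eps_0,E_0+\eps_0]$ and $a_t=J^*u_t$, then
\begin{itemize}
\item[(i)] $\|a_t\|\approx1$, $\partial_ya_t\approx0$, and for every $\eps>0$ the function $a_t$ is negligible outside $\{2<|y|<\eps t,\ \big||s|/t-v_0\big|<C_0\eps_0\}$;
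\item[(ii)] $\|\one_{\pm s>0}(p_s\mp k_0)a_t\|+\|\one_{\pm s>0}(1-\Xi_\pm)a_t\|\leq C_0\eps_0$ up to a negligible term.
\end{itemize}
\end{prop}

\begin{proof}
Choose a real $g$ supported in $[E_0-2\eps_0,E_0+2\eps_0]$ with $g(H)u=u$, and put $w_t=g(H_0)u_t$. Apply Lemma~\ref{lem_away} to $u$ and $Hu$. It shows that $(1-\varphi_1)u_t\approx0$ in the graph norm of $H$ and that $\varphi_1u_t\approx w_t$ in the graph norm of $H_0$. Hence $u_t\approx w_t$ in $H^1(\R^2\setminus\Gamma)$.

We have $g(H_0)\sigma g(H_0)=v(p)g(H_0)^2$, and $v(p)=pH_0^{-1}$ on the range of $g(H_0)$. Set $c=\la u,(1-m^2H^{-2})u\ra$. By \eqref{commutator} and Lemma~\ref{lem_away},
\[
\la H^{-1}u_t,i[H,A]u_t\ra\approx\la H_0^{-1}w_t,\sigma\cdot p\,w_t\ra=\|vw_t\|^2\approx c .
\]
Let $\zeta_t=\zeta_0(x/t)$, where $\zeta_0\in C_c^\infty(\R^2)$ is real and equals one for $|x|\leq3$. By \eqref{speed}, $(1-\zeta_t)e^{-itH}\to0$ strongly. If $\la x\ra\tilde u\in\dom H$, then
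\[
e^{iTH}A\tilde u_T=A\tilde u+\int_0^Te^{itH}i[H,A]\tilde u_t\,dt .
\]
Such vectors are dense in $\dom H$, and $i[H,A]$ and $\zeta_T^2A/T$ are uniformly bounded from $\dom H$ to $L^2$. Therefore $\la H^{-1}u_T,\zeta_T^2(A/T)u_T\ra\to c$. As $Z-x=o(|x|)$, this gives
\begin{equation}\label{virial}
\la u_t,\zeta_t^2\,\tfrac xt\cdot\sigma\,u_t\ra\approx\la w_t,\zeta_t^2\,\tfrac xt\cdot v\,w_t\ra\approx c .
\end{equation}
Next, for $1\leq t\leq T$,
\[
\frac d{dt}\la u_t,\zeta_T^2|x|^2u_t\ra=2t\la u_t,\zeta_t^2\,\tfrac xt\cdot\sigma\,u_t\ra+O\big(T\|\one_{|x|>3t}u_t\|^2\big).
\]
Integrating and using \eqref{virial} we find $\|\zeta_T(x/T)u_T\|^2\to c$. Altogether,
\[
\|\zeta_t(x/t-v)w_t\|^2\approx c-2c+c=0 .
\]
Now \eqref{xv}, applied to $\zeta_tw_t$, yields for $\zeta\in C_c^\infty(\R^2)$
\begin{equation}\label{classical}
\zeta(x/t)u_t\approx\zeta(v)w_t,\qquad \zeta(x/t)\nabla u_t\approx\zeta(v)\n\!\partial w_t ,
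\end{equation}
where $\partial w_t$ is the gradient of $w_t$.

If $\zeta$ is real and as in \eqref{free_enss}, then $\zeta(x/t)\zeta(v)w_t\to0$, because $u_t\perp\ran W_0^+$. By \eqref{classical}, $\zeta(v)w_t\approx0$. By approximation, $q(p)w_t\approx0$ for every continuous $q$ that vanishes on the rays $\R_+\omega_\pm$. So in \eqref{classical} both $x/t$ and $v(p)$ concentrate on these rays, within $O(\eps_0)$ of the points $v_0\omega_\pm$. In these regions $D\Phi\to R_\pm$, and the gradient of $a_t$ is $J^*(R_\pm^{-1}\nabla u_t)+o(1)$. Together with Lemma~\ref{lem_away} this proves (i) and the bound on the first term in (ii).

Finally, $(H_\Sigma-E_0)a_t\approx J^*(H-E_0)u_t=O(\eps_0)$. Subtracting $\sigma_2p_ya_t$ and $\sigma_1(p_s\mp k_0)a_t$ gives the bound on the second term.
\end{proof}

\subsection{A discrete model for grazing waves}

In $\ell^2(\mathbb Z)$ let $n$ be the position operator. Let $p$ be the multiplication of $\hat f(\theta)=\sum f_ne^{-in\theta}$ by $\theta\in[-\pi,\pi]$. From now on we write
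\[
T=1-\cos p,\qquad P=\sin p .
\]
In the subspace $\mathfrak h$ of odd sequences we consider, for $k>0$ and large $s$, the equation
\begin{equation}\label{model}
i\partial_sf=(kT+\kappa(s)|n|)f .
\end{equation}
One may think of $n$ as the angular momentum with respect to the point $\gamma(s)$. Let $\mathsf U(s)$ be the propagator. The commutators $[|n|,\psi(p)]$ are bounded for smooth periodic $\psi$, and $\kappa$ is integrable. Hence the norm limit $T^+=\lim_{s\to\infty}\mathsf U(s)^*T\mathsf U(s)$ exists. We identify solutions with their initial values. The next proposition is the core of the paper, and its proof is given in Appendix~\ref{sec_app}.

\begin{prop}\label{prop_model}
If $\beta_+=\frac32$ or $c_+<0$, then $\ker T^+=\{0\}$. If $\beta_+<\frac32$ and $c_+>0$, then $\ker T^+$ is the closed span of solutions $f^{(j)}$, $j\geq1$, which satisfy
\[
f^{(j)}_n(s)=e^{-i\Theta_j}\sgn(n)\,\ell^{-1/2}\mathfrak a_j\big(|n|/(k\ell)\big)+o(1)\quad\text{in }\ell^2(\mathbb Z),
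\]
with $\ell$ and $\Theta_j$ as in \eqref{def_mode}.
\end{prop}

We record some identities. Let $P_r=i[T,|n|]$ and $N=-i[|n|,P]$. For $f\in\mathfrak h$ a direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
P_rf=\sgn(n)Pf,\qquad Nf=\sgn(n)(1-T)f+f_1\one_{n=0},\\
\la f,i[T,P_r]f\ra=|f_1|^2,\qquad \la f,i[|n|,P_r]f\ra=-\la f,(1-T)f\ra .
\end{gathered}
\end{equation}

\begin{lem}\label{lem_outgoing}
Let $f$ solve \eqref{model} with $\|f\|\leq1$ and $\|(n/s_1-kP)f(s_1)\|\leq\eps$. Put $\varrho(s)=\eps s_1/s+s^{1-\beta}$, and let $\psi$ be smooth, periodic, and even. Then, for $s\geq s_1$,
\[
\|(n/s-kP)f(s)\|\leq C\varrho(s),\qquad\int_s^{2s}|(\psi(p)f(s'))_1|^2ds'\leq C\varrho(s).
\]
\end{lem}

\begin{proof}
The vector $(n-ksP)f$ solves \eqref{model} with a source of norm $O(s|\kappa|)$. This gives the first bound. The vector $g=\psi(p)f$ obeys the same bound and solves \eqref{model} with a source of norm $O(|\kappa|)$. Hence $M=\la g,(kP_r-|n|/s)g\ra=O(\varrho)$. By \eqref{identities}, $\dot M=k^2|g_1|^2-M/s+O(|\kappa|)$. Integrating gives the second bound.
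\end{proof}

The same proof applies to families of solutions that are square integrable with respect to $k$ in a compact subset of $(0,\infty)$.

\subsection{Comparison with the model}

Assume that $\mathcal N\neq\{0\}$. By Lemma~\ref{lem_away} and symmetry we may assume that $H|_{\mathcal N}$ has a spectral point $E_0>|m|$ outside the countable set $\mathcal T\cup\sigma_p(H)$. Take $u$ as in Proposition~\ref{prop_grazing} and a large number $L$. By item (i) of that proposition,
\begin{equation}\label{lower}
\liminf_{S\to\infty}\frac1S\int_0^{LS}\|\one_{S<|s|<2S}\,a_t\|^2dt\geq\frac12 .
\end{equation}
We show that the quadrant $s>0$, $y>0$ contributes at most $C_0\eps_1^2$ as $S\to\infty$, where
\[
\eps_1=L^{-1/2}+L^{1/2}\eps_0 .
\]
The other quadrants are treated in the same way; for $y<0$ one replaces $\kappa$ by $-\kappa$ in \eqref{model}. Choosing first $L$ large and then $\eps_0$ small contradicts \eqref{lower}. Constants denoted by $C_0$ do not depend on $L$, $\eps_0$, and $u$.

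\textit{Step 1: a stationary solution.} The matrix $E_0-k_0\sigma_1-m\sigma_3$ is nonnegative with kernel $\ran\Xi_+$. By Lemma~\ref{lem_line}~(ii) there are an open interval $I\ni E_0$, a neighbourhood $I'$ of $k_0$, and $c>0$ such that
\begin{equation}\label{coercive}
\sum_\pm\la w_\pm,(E-k'\sigma_1-m\sigma_3)w_\pm\ra\geq c\sum_\pm|w_\pm|^2\quad\text{on }\mathcal L,\qquad E\in I,\ k'\in I'.
\end{equation}
We take $I$ so small that $\overline I\cap\mathcal T=\emptyset$, Lemma~\ref{lem_decay} applies, and
\begin{equation}\label{spinor}
|w|\leq C_0\big(|\la\sigma_1\xi(k(E),E),w\ra|+|(1-\Xi_+)w|\big),\qquad w\in\C^2,\ E\in I .
\end{equation}
This is possible since $v_0\neq0$. Fix $\phi\in C_c^\infty(I')$ equal to one near $k_0$. These choices do not depend on $u$.

For small $\eps_0$ pick $u'$ as in Lemma~\ref{lem_decay} with $\|u'-u\|\leq\eps_0$. For $E\in I$ define
\[
w=\int_0^\infty e^{iEt}\phi(p_s)J^*u'_t\,dt,\qquad w^S=\int_0^{LS}e^{iEt}a_t\,dt .
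\]
Let $\delta_1=\delta_0/8$. We write $\|w(s)\|$ for the $L^2$-norm over $E\in I$ and $0<y<\delta_1s$, and
\[
\|w\|_S^2=\frac1S\int_S^{2S}\|w(s)\|^2ds .
\]
By Plancherel's theorem and Lemma~\ref{lem_decay}, applied to $u'$ and $Hu'$, the function $w$ is well defined, satisfies the transmission condition, and obeys $\|w\|_S+\|\nabla w\|_S\leq C$. Splitting the time integral at $LS$ and using Proposition~\ref{prop_grazing}~(ii) we obtain
\begin{equation}\label{approx}
\limsup_{S\to\infty}\|w-w^S\|_S\leq C_0\eps_1 .
\end{equation}

The equation $(H-E)\int_0^\infty e^{iEt}u'_t\,dt=-iu'$ holds locally, and $\la x\ra u'\in L^2$. The operator $\phi(p_s)$ has a Schwartz kernel, and $\partial_sb=O(s^{-\beta})$ in $\mathcal U$. Commuting $\phi(p_s)$ with $V$ gives
\begin{equation}\label{w_eq}
\|(H_\Sigma+V-E)w\|_S\leq CS^{-\beta}.
\end{equation}
The same bounds hold in $-\delta_1s<y<0$.

\textit{Step 2: the trace of $w$.} We claim that
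\begin{equation}\label{trace}
\int_I\int_S^{2S}|w(s,0^+)|^2\,ds\,dE\leq C .
\end{equation}
Let $\tilde w=\zeta(s/S,y/S)w$, where $\zeta\in C_c^\infty(\{|y|<\delta_1s\})$ equals one near $[1,2]\times\{0\}$. Let $D=\sigma_1p_s+V+m\sigma_3-E$, which for each $y$ is symmetric in $L^2(ds)$. Then $D\tilde w=i\sigma_2\partial_y\tilde w+r$. In $L^2(I\times\R^2)$ we have $r=O(S^{-1/2})$ and $\tilde w,\nabla\tilde w=O(S^{1/2})$. Moreover,
\[
\partial_y\la\tilde w,D\tilde w\ra_{L^2(ds)}=2\re\la\partial_y\tilde w,r\ra_{L^2(ds)}+\la\tilde w,(\partial_yV)\tilde w\ra_{L^2(ds)},
\]
and the coefficients of $\partial_yV$ are $O(S^{-\beta})$. Integration over $E\in I$ and $\pm y>0$ shows that $\int_I\la\tilde w,D\tilde w\ra\,dE=O(1)$ at $y=0^\pm$. Up to an error $O(S^{-\infty})$, the traces of $\tilde w$ contain only frequencies from $I'$. So \eqref{trace} follows from \eqref{coercive}.

\textit{Step 3: test functions.} Let $k=k(E)$. Let $\xi(\theta)$ be a smooth unit eigenvector of $k\cos\theta\,\sigma_1+k\sin\theta\,\sigma_2+m\sigma_3$ with eigenvalue $E$ and $\xi(0)=\xi(k,E)$. Let $\phi_0$ be an even cutoff, equal to one near $0$ and supported in a small interval on which $|\tan\theta|<\delta_1/4$. For $y>0$ define
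\[
(\Omega f)(y)=\frac1{2\pi}\int\phi_0(\theta)\xi(\theta)e^{iky\sin\theta}\hat f(\theta)\,d\theta .
\]
The operator $\Omega:\ell^2(\mathbb Z)\to L^2(\R_+;\C^2)$ is bounded, and so are
\begin{equation}\label{Omega}
y\,\Omega\,k\cos p-\Omega n\qquad\text{and}\qquad\Omega(n-|n|).
\end{equation}
For the first operator this follows by integration by parts. For the second it follows because the kernel of $\Omega$ is $O((y+|n|)^{-\infty})$ for $n<0$.

Let $f\in L^2(I;\mathfrak h)$ be a family of solutions as in Lemma~\ref{lem_outgoing}, and set $\Psi(s)=e^{iks}\Omega f(s)$. Let
\[
\mathcal D=\sigma_1p_s+(1-\kappa y)(\sigma_2p_y+m\sigma_3-E)=(1-\kappa y)(H_\Sigma+V-E)+O(s^{-\beta}).
\]
By \eqref{model} and \eqref{Omega},
\begin{equation}\label{Psi_eq}
\mathcal D\Psi=e^{iks}\kappa\,\sigma_1\big(y\,\Omega\,k\cos p-\Omega|n|\big)f=O(s^{-\beta}).
\end{equation}
With $\theta$ defined by $k\sin\theta=p_y$, \eqref{Omega} and Lemma~\ref{lem_outgoing} give $(y/s-\tan\theta)\Psi=O(\varrho)$, also on the whole line. Hence $\|\one_{y>\delta_1s/2}\Psi\|\leq C\varrho$ by \eqref{xv}.

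Since $\hat f$ is odd, only the odd part of $\phi_0\xi$ contributes to $\Psi(s,0)$. This part has the form $i\sin\theta\,\psi(\theta)$ with a smooth even $\psi$. So $|\Psi(s,0)|=|(\psi(p)f)_1|$, which is controlled by Lemma~\ref{lem_outgoing}.

Let $\zeta=\zeta(y/s)$ equal one for $|y|\leq\delta_1s/2$ and vanish for $|y|\geq\delta_1s$. Consider the flux
\[
\mathcal F(s)=\la\zeta w(s),\sigma_1\Psi(s)\ra_{L^2(I\times\R_+)} .
\]
Integration by parts in $y$ and \eqref{Psi_eq} give
\[
|\dot{\mathcal F}|\leq C\|\mathcal Dw(s)\|+C\big(s^{-\beta}+s^{-1}\varrho\big)\|w(s)\|+\|w(s,0^+)\|_{L^2(I)}\|\Psi(s,0)\|_{L^2(I)} .
\]
We integrate over dyadic intervals and use \eqref{w_eq}, \eqref{trace}, and Lemma~\ref{lem_outgoing}. It follows that $\mathcal F(\infty)$ exists and, for $\eps\leq1$,
\begin{equation}\label{flux_cons}
|\mathcal F(\infty)-\mathcal F(s_1)|\leq C\big(\eps^{1/2}+s_1^{(1-\beta)/2}\big),
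\end{equation}
where $C$ does not depend on $f$, $\eps$, and $s_1$.

\textit{Step 4: the flux at infinity is small.} For any family of solutions $f\in L^2(I;\mathfrak h)$ let
\[
\mathcal F^S(f)=\frac1S\int\varpi(s/S)\la\zeta w^S(s),\sigma_1\Psi(s)\ra\,ds .
\]
These functionals are bounded uniformly in $S$. We claim that $\mathcal F^S(f)\to0$. By Proposition~\ref{prop_model} it suffices to consider two kinds of families.

First, let $f=\one_{T^+>\eps'}f$ for some $\eps'>0$. Then $f(s)=\psi(p)f(s)+o(1)$ for a smooth $\psi$ that vanishes near $0$. Hence $\Psi=\partial_y\Omega\tilde f+o(1)$ with a bounded $\tilde f(s)$. Insert a cutoff that vanishes near $y=0$ and equals one for $y\geq2$, and integrate by parts. Since $\partial_ya_t\approx0$ and $\one_{|y|<2}a_t\approx0$, we get $\mathcal F^S(f)\to0$.

Second, let $f=a(E)f^{(j)}$ with $a\in C_c^\infty(I)$. After rescaling $\theta$ by $\ell^{-1}$, we see from $\ell\to\infty$ that $\Psi(s)=\sqrt{2\pi v}\,a\,\psi^+_{+,j}+o(1)$ in $L^2(I\times\R_+)$. By \eqref{flux_formula},
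\[
\mathcal F^S(f)\to\big\la u,W^+_{+,j}(\sqrt{2\pi v}\,a)\big\ra=0 .
\]
This proves the claim. For $f$ as in Step~3 we conclude from \eqref{approx} that
\begin{equation}\label{flux_small}
|\mathcal F(\infty)|\leq C_0\eps_1 .
\end{equation}

\textit{Step 5: conclusion.} Let $\eps$ be small, $S\geq\eps^{-2}$, and $s_1\in[S,2S]$. Let $G$ be a unit vector in $L^2(I\times\R)$ that is odd in $y$ and supported in $|y|\leq\eps S$, and put $G_\eps=\phi_0(p_y/\eps)G$. Define $f(s_1)$ by
\[
\hat f(\theta)=e^{-iks_1}k\cos\theta\;\hat G_\eps(k\sin\theta)\,\one_{|\theta|<\pi/2},\qquad \hat G_\eps(q)=\int e^{-iqy}G_\eps(y)\,dy .
\]
Then $\|f\|\leq C_0$, $\|(n/s_1-kP)f(s_1)\|\leq C_0\eps$, and $\Psi(s_1)=G_\eps\,\xi(0)+O(\eps)$. Let $z$ be the odd extension in $y$ of $\zeta\la\sigma_1\xi(0),w\ra_{\C^2}$. Taking the supremum over $G$ in \eqref{flux_cons} and \eqref{flux_small} we obtain
\[
\|\one_{|y|<\eps S}\,\phi_0(p_y/\eps)z(s_1)\|\leq C_0\eps_1+C\big(\eps^{1/2}+S^{(1-\beta)/2}+\eps\|w(s_1)\|\big).
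\]
We take the quadratic mean over $s_1$ and replace $w$ by $w^S$ with the help of \eqref{approx}. By Proposition~\ref{prop_grazing}~(i), the cutoffs $\zeta$, $\phi_0(p_y/\eps)$, and $\one_{|y|<\eps S}$ can then be removed with an error that tends to zero as $S\to\infty$. Afterwards we let $\eps\to0$. Together with \eqref{spinor} and Proposition~\ref{prop_grazing}~(ii) this yields $\limsup_S\|w^S\|_S\leq C_0\eps_1$.

For $E\notin I$ one has $\|\int_0^{LS}e^{iEt}u_t\,dt\|\leq C\la E\ra^{-1}$ uniformly in $S$. Plancherel's theorem now gives the claimed bound for the contribution of our quadrant to \eqref{lower}. This finishes the proof of Theorem~\ref{thm_complete}.

\appendix

\section{Proof of Proposition~\ref{prop_model}}\label{sec_app}

After replacing $s$ by $ks$ we may assume $k=1$. We write $\beta=\beta_+$, $c=\lim s^\beta\kappa(s)$, $h=T+\kappa|n|$, and
\[
\mu=\beta-1,\qquad\rho=2-\beta,\qquad\text{so that}\quad\mu+\rho=1,\quad 0<\mu\leq\rho .
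\]
Throughout, $u$ is a solution in $\ker T^+$ of norm one, and $\la B\ra=\la u(s),Bu(s)\ra$.

\textit{Step 1: a priori bounds.} Since $P^2\leq2T$, we have $|\frac d{ds}\la T\ra|=|\kappa\la P_r\ra|\leq|\kappa|(2\la T\ra)^{1/2}$. Integrating from infinity gives
\begin{equation}\label{kinetic}
\la T\ra\leq Cs^{-2\mu}.
\end{equation}
For an integer $R$ let $F_R(n)=\min\{|n|,R\}$. Then
\begin{equation}\label{current}
\frac d{ds}\la F_R\ra=\sum_n\big(F_R(n+1)-F_R(n)\big)\im\big(\bar u_n(u_{n+1}-u_n)\big).
\end{equation}
As $\sum|u_{n+1}-u_n|^2=2\la T\ra$, this is $O(s^{-\mu})$. At any fixed time, $\la F_R\ra=o(R)$ as $R\to\infty$. With $R=\lceil LS^\rho\rceil$ we conclude that
\begin{equation}\label{tight}
\limsup_{S\to\infty}\ \sup_{s\leq S}\|\one_{|n|\geq R}\,u(s)\|^2\leq C/L .
\end{equation}

\textit{Step 2: the case $c<0$.} By \eqref{identities}, $\frac d{ds}\la P_r\ra\geq|\kappa|\la1-T\ra$ for large $s$, and $\la P_r\ra\to0$. Hence $\la P_r\ra\leq-c's^{-\mu}$ for large $s$, with $c'>0$. By \eqref{current},
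\[
\frac d{ds}\la F_R\ra\leq\la P_r\ra+Cs^{-\mu}\|\one_{|n|\geq R}u\| .
\]
For large $L$ and $R=\lceil LS^\rho\rceil$, \eqref{tight} now gives $\la F_R\ra\leq o(S^\rho)-c''S^\rho$ at time $S$, with $c''>0$. This is impossible, so $\ker T^+=\{0\}$.

\textit{Step 3: the case $\beta=\frac32$.} Put $r=\log s$ and $w(r,x)=s^{1/4}u_{\lceil x\sqrt s\rceil}(s)$ for $x>0$. By \eqref{kinetic}, \eqref{tight}, and the Kolmogorov--Riesz criterion, the functions $w(r)$ lie in a compact subset of $L^2(\R_+)$. We test \eqref{model} with functions $\varphi(n/\sqrt s)$, where $\varphi\in C_c^\infty([0,\infty))$ and $\varphi(0)=0$. This shows that $w$ is weakly equicontinuous. It also shows that a sequence of translates of $w$ converges, locally uniformly in $r$, to a nonzero weak solution of
\[
i\partial_rw=-\tfrac12w''+cxw+\tfrac i2\big(xw'+\tfrac12w\big)
\]
with Dirichlet condition.

Then $e^{-ix^2/4}w$ is a precompact orbit of the unitary group generated by the Dirichlet operator $-\frac12\partial_x^2+cx-\frac18x^2$, for which the test functions form a core. By the RAGE theorem this operator has an eigenvector. However, by the Liouville--Green asymptotics \cite[Chapter~6]{O74}, every nonzero solution of its eigenvalue equation has amplitude of order $x^{-1/2}$ and is not square integrable. So again $\ker T^+=\{0\}$.

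From now on $c>0$ and $\beta<\frac32$, so that $\mu<\rho$.

\textit{Step 4: an adiabatic invariant.} Sample the function \eqref{f0} at the positive integers and extend it to an odd sequence. By Taylor's formula and \eqref{paraxial}, it solves \eqref{model} up to the integrable error $O(\ell^{-4}+s^{2\beta/3-2})$. This gives the solutions $f^{(j)}$, and they lie in $\ker T^+$. We assume that $u$ is orthogonal to all of them and derive a contradiction. In this step we show that
\begin{equation}\label{adiabatic}
\big\la u(S),\big(1+\eps^{-1}S^{2\mu}h(S)\big)^{-1}u(S)\big\ra\leq C\sqrt\eps
\end{equation}
for all large $S$ and $0<\eps\leq1$.

For $s\geq S$ let $e(s)=\eps S^{-2\mu}(\kappa(s)/\kappa(S))^{2/3}$ and $\mathsf R=(1+h/e)^{-1}$. For odd $f$, summation by parts gives
\[
\re\la|n|f,Tf\ra=\sum_{n\geq0}(n+\tfrac12)|f_{n+1}-f_n|^2\geq0 .
\]
Hence $\|T\mathsf R\|\leq e$, $\|\kappa n\mathsf R\|\leq e$, and $\|P\mathsf R\|\leq\sqrt{2e}$ on $\mathfrak h$. With $\mathsf A=\re(nP)$ we have on $\mathfrak h$
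\[
\partial_s(h/e)=\frac{\dot\kappa}{3\kappa e}\big(\kappa|n|-2T\big),\qquad
i[h,\mathsf A]=2T-\kappa|n|-T^2+\kappa\re(|n|T).
\]
Put $\mathsf B=\frac{\dot\kappa}{3\kappa e}\mathsf R\mathsf A\mathsf R$. It follows that
\[
\frac d{ds}\la\mathsf R-\mathsf B\ra=-\la\partial_s\mathsf B\ra+\frac{\dot\kappa}{3\kappa e}\big\la\mathsf R\big(T^2-\kappa\re(|n|T)\big)\mathsf R\big\ra .
\]
The last term is $O(e/s)$, and its integral is $O(\eps)$. Since $\partial_s\mathsf R=\mathsf R\,O(1/s)$, we also have
\[
\|\mathsf B\|+s\|\partial_s\mathsf B\|\leq\frac{C\sqrt e}{s\kappa}\leq C\sqrt\eps\,(s/S)^{2\beta/3-1}.
\]
Thus $\la\mathsf R\ra$ varies by at most $C\sqrt\eps$ on $[S,\infty)$.

Now identify $f\in\mathfrak h$ with the function $\ell^{1/2}f_{\lceil\ell x\rceil}$ on $\R_+$. The $\mathfrak a_j$ form a basis, so $u(s)$ tends weakly to zero. On the other hand, $\la\mathsf Ru,\ell^2h\,\mathsf Ru\ra$ is bounded by the constant $\ell^2e$, so the vectors $\mathsf Ru(s)$ lie in a compact subset of $L^2(\R_+)$. Hence $\la\mathsf R\ra\to0$, which proves \eqref{adiabatic}.

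\textit{Step 5: a Lyapunov functional.} Let $f$ be a solution with finitely supported initial value. Such solutions are dense in $\mathfrak h$. Set
\[
X=s^{-\rho}n,\qquad Y=X-s^\mu P,\qquad K=\cos p,\qquad \mathbf d=s(\partial_s+ih).
\]
For $X>0$ the classical equations of motion in the time $\log s$ are asymptotically $X'=\mu X-Y$ and $Y'=c-\rho Y$. They have a saddle point at $X=c/(\rho\mu)$. We write $\doteq$ for equality up to $O(s^{-\delta})$ in norm.

We have $\mathbf d(Yf)=-\rho Yf+s^\beta\kappa Nf$, so $Yf$ is bounded. Hence $|(Pf)_n|\leq C\la n\ra s^{-\mu}$. Since $f_0=0$ and $f_1=i(Pf)_0$, this implies
\begin{equation}\label{near_wall}
|f_n|\leq C\la n\ra^2s^{-\mu}.
\end{equation}
Let $g=\phi(p)f$, where $\phi$ is even, equals one near $0$, and is supported in $(-\frac\pi2,\frac\pi2)$. Then $Yg$ is bounded and $\mathbf dg=is\kappa[|n|,\phi(p)]f\doteq0$. The operator $[n,[|n|,\phi(p)]]$ is bounded, and the kernel of $[P,[|n|,\phi(p)]]$ decays rapidly in both indices. So \eqref{near_wall} gives $Y\mathbf dg\doteq0$ and $g_1\doteq0$. By \eqref{identities},
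\begin{equation}\label{dY}
\mathbf d(Yg)\doteq-\rho Yg+c\sgn(n)Kg .
\end{equation}

If $G$ is smooth and $G'$ has compact support, then Taylor's formula and $2\rho>1$ give
\begin{equation}\label{dG}
[\mathbf d,G(X)]\doteq G'(X)(\mu X-Y).
\end{equation}
On odd sequences this also holds for even $G$ that are only smooth on $[0,\infty)$, with $G'(0):=0$. Furthermore, $[\mathbf d,K]\doteq0$ and $[Y,K]\doteq0$. Finally, for bounded $\zeta$ with compact support,
\begin{equation}\label{K_one}
\zeta(X)Kg\doteq\zeta(X)g ,
\end{equation}
because $(1-K)g=\tan(p/2)\phi(p)Pf$ and $Pf=s^{-\mu}(X-Y)f$.

Since $\mu<\rho$, we can pick $X_1$ with $c/\rho^2<X_1<c/(\rho\mu)$. Let $G$ be smooth, odd, and concave on $[0,\infty)$, with $0\leq G'<\rho$, and such that $G(x)=c/\rho$ exactly for $x\geq X_1$. By concavity, $B(x):=G(x)-\mu x\geq c'x$ on $[0,X_1]$ with $c'>0$. The odd function
\[
M(x)=c\sgn x-\rho G(x)+G'(x)B(x)
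\]
is therefore positive on $(0,X_1)$, tends to $c$ as $x\downarrow0$, and vanishes for $x\geq X_1$. Let $F$ be its bounded even primitive, and let $z=Yg-G(X)Kg$. From \eqref{dY}--\eqref{K_one} we obtain
\[
\mathbf dz\doteq-\rho z+G'Kz+Mg,\qquad
s\frac d{ds}\la g,Fg\ra\doteq-\re\la g,Mz\ra-\la g,MBg\ra .
\]
In the sum the mixed terms cancel:
\[
s\frac d{ds}\Big(\tfrac12\|z\|^2+\la g,Fg\ra\Big)\leq-(\rho-\max G')\|z\|^2-\la g,MBg\ra+Cs^{-\delta}.
\]
Consequently, for every $X_2<X_1$,
\begin{equation}\label{propagation}
\int^\infty\Big(\|z\|^2+\big\|\,|X|^{1/2}\one_{|X|<X_2}\,g\big\|^2\Big)\frac{ds}s<\infty .
\end{equation}

Let $\chi_0\in C_c^\infty((-X_1,X_1))$ be real and even and equal to one near $0$. Put $g^0=\chi_0(X)g$ and $g^+=\one_{n>0}(g-g^0)$. As $\phi(p)u-u\to0$, we have
\begin{equation}\label{split}
\la u,f\ra=\la u,g^0\ra+2\la u,g^+\ra+o(1).
\end{equation}

\textit{Step 6: the part away from the wall.} By \eqref{dG} and \eqref{K_one}, the sequence $g^+\in\ell^2(\mathbb Z)$ satisfies
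\[
s\big(\partial_s+i(T+\kappa n)\big)g^+\doteq r,\qquad r=\one_{n>0}\,\chi_0'(X)(z+Bg).
\]
Let $\zeta\in C_c^\infty((0,X_1))$ equal one on $\R_+\cap\supp\chi_0'$. By \eqref{propagation}, $\|r\|$ and $\|\zeta(X)g\|$ belong to $L^2(ds/s)$.

The operator $\phi_\eps=\phi\big(\eps^{-1}(p-\int_s^\infty\kappa)\big)$ is conserved under the evolution generated by $T+\kappa n$. We have $\|[\zeta(X),\phi_\eps^2]\|\leq C(\eps s^\rho)^{-1}$. The Hilbert--Schmidt norm gives $\|\zeta(X)\phi_\eps^2\|\leq C(\eps s^\rho)^{1/2}$. Since $r=\zeta(X)r$, it follows that
\[
s\frac d{ds}\|\phi_\eps g^+\|^2\leq C\|r\|\Big(\|\zeta(X)g\|+\min\big\{(\eps s^\rho)^{1/2},(\eps s^\rho)^{-1}\big\}\Big)+Cs^{-\delta}.
\]
The minimum is bounded in $L^2(ds/s)$ uniformly in $\eps$. Hence
\[
\limsup_{s\to\infty}\|\phi_\eps g^+(s)\|^2\leq\|\phi_\eps g^+(S)\|^2+o(1)
\]
as $S\to\infty$, uniformly in $\eps$. For fixed $S$ the first term on the right tends to zero as $\eps\to0$. For every $\eps>0$ we have $\phi_\eps u-u\to0$ as $s\to\infty$. Therefore $\la u,g^+\ra\to0$.

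\textit{Step 7: the part near the wall.} Choose $X_2$ with $\supp\chi_0\subset(-X_2,X_2)$. There is a sequence of times along which the integrand in \eqref{propagation} tends to zero. Along it, $|X|^{1/2}g^0\to0$ and
\[
s^\mu Pg^0\doteq\chi_0(X)(Xg-z-Gg)\to0 .
\]
Moreover, $T\leq P^2$ for $|p|\leq\frac\pi2$, and $g^0=\phi(p)\chi_0(X)f+O(s^{-\rho})$. Thus $s^{2\mu}\la g^0,hg^0\ra\to0$. By the Cauchy--Schwarz inequality and \eqref{adiabatic},
\[
|\la u,g^0\ra|^2\leq C\sqrt\eps\,\big\la g^0,(1+\eps^{-1}s^{2\mu}h)g^0\big\ra\leq C\sqrt\eps\,\big(\|f\|^2+o(1)\big)
\]
for every $\eps\in(0,1]$. So $\la u,g^0\ra\to0$ along the sequence.

The left hand side of \eqref{split} does not depend on $s$. Hence $\la u,f\ra=0$ for a dense set of solutions $f$, which contradicts $\|u\|=1$. This proves Proposition~\ref{prop_model}.

\end{document}
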